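\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Square}{Sq}

\newcommand{\Sq}{\Square_1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\iu}{\mathfrak{i}_1}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ext}{\mathcal{E}\mathit{xt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{abstract}
We give an elementary construction of the first homological Steenrod square on the modulo two Chow groups of separated schemes of finite type over any field. It rests on Schreier's refinement theorem and the long exact sequence of Ext sheaves, and needs no Riemann-Roch theorem, no duality theorem and no higher $K$-theory. We deduce a short proof of the theorem of Karpenko and Haution on the parity of the first Witt index of a quadratic form.
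\end{abstract}
\title{An elementary construction of the first Steenrod square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The classical constructions of Steenrod squares on the modulo two Chow groups $\Ch$ (\cite{Bro,Voe,EKM}) exclude base fields of characteristic two. For the first square this restriction was removed by Haution \cite{Hau-first}, who derived from the singular Grothendieck-Riemann-Roch theorem an operation with values in $\widetilde{\Ch}$, the quotient of $\Ch$ by the image of the torsion cycles. He lifted it to $\Ch$ for quasi-projective varieties in \cite{Hau-duality}, using Adams operations on higher $K$-theory and connective $K$-theory, and extended the lifting to all varieties in \cite{Hau-detection}. The higher operations at the characteristic have since been obtained by motivic homotopy theory (\cite{Pri,AE,BH}).

The purpose of this article is to show that the first square requires none of these tools. For every separated scheme $X$ of finite type over a field we construct a homomorphism
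\[
\Sq \colon \Ch_\bullet(X) \to \Ch_{\bullet-1}(X)
\]
which is compatible with proper push-forwards, extension of scalars and external products, and which sends $[X]$ to $c_1(T_X)$ when $X$ is smooth (Theorem~\ref{th:main}). Composing with $\Ch \to \widetilde{\Ch}$ gives the main result of \cite{Hau-first}.

The operation is given by a formula. If $Z$ is an integral closed subvariety of a smooth variety $M$, then $\bigoplus_i\Ext^i(\Oc_Z,\omega_M)$ is a sheaf of rank one on $Z$, and $\Sq[Z]$ is its first Chern class. Compatibility with rational equivalence, with products and with extension of scalars all follow from one observation: an additive function of sheaves on $Z$ which vanishes on torsion sheaves cannot distinguish this sheaf from $\Oc_Z$. Compatibility with push-forwards and independence of $M$ are then formal.\\

As in \cite{Hau-first}, the operation controls the parity of the first Witt index of a quadratic form (Theorem~\ref{th:i1}). This is a case of Hoffmann's Conjecture, proved in \cite{Kar03} in characteristic not two and now known in general (\cite{Pri,Kar22}). Here we obtain it from two intersection numbers, without the structure theory of rational cycles on quadrics.\\

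Thus the statements are known, and our contribution is the proof. The link between the first square, canonical classes and duality comes from Totaro \cite{Tot} and Haution \cite{Hau-duality}. The Chern class of Section~\ref{sect:chern} was defined by Belousov \cite{Bel} by means of the Quillen spectral sequence; see also the section ``Chow groups and $K$-groups revisited'' of \cite{Stacks}. Factoring a proper morphism through a projective space is Grothendieck's device, and Chow's Lemma plays the same role here as in \cite{Hau-first,Hau-detection}.

\section{Notations}
By a \emph{variety} we mean any separated scheme of finite type over a field $F$. We write $\Ch(X)=\CH(X)/2$. All sheaves are coherent, and the dimension of a sheaf is that of its support.\\

\paragraph{\bf Chow groups} We use the basic operations on Chow groups \cite{Ful}, including the localization sequence. Recall that $\CH(\PP^n \times X)$ is generated by the classes $[\PP^j] \times x$ (\cite[Theorem~3.3]{Ful}), and that the pull-back along a locally trivial bundle of affine spaces is surjective (\cite[Proposition~1.9]{Ful}).\\

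\paragraph{\bf Koszul complex} Let $Z \hookrightarrow M$ be a regular closed embedding of codimension $r$ with normal bundle $N$, and $\Lc$ a line bundle on $M$. The Koszul resolution gives (\cite[III, Proposition~7.2]{Har})
\begin{equation}
\label{eq:koszul}
\Ext^r_{\Oc_M}(\Oc_Z,\Lc) \simeq \det N \otimes \Lc|_Z, \qquad \Ext^i_{\Oc_M}(\Oc_Z,\Lc)=0 \text{ for } i \neq r.
\end{equation}

\paragraph{\bf Additive functions} Let $X$ be a variety. A function $\lambda$ from the sheaves of dimension $\leq d$ on $X$ to an abelian group is \emph{additive} if $\lambda(\Fc)=\lambda(\Fc')+\lambda(\Fc'')$ for every exact sequence $0 \to \Fc' \to \Fc \to \Fc'' \to 0$. An example is the cycle $[\Fc]_d=\sum_Z \ell_Z(\Fc)[Z]$, where $Z$ runs over the integral closed subvarieties of dimension $d$, and $\ell_Z$ is the length at the generic point of $Z$.

Every sheaf has a finite filtration each of whose quotients is isomorphic to a non-zero ideal of $\Oc_Z$, for some integral closed subvariety $Z$ (\cite[Tag~01YF]{Stacks}). By induction on the dimension, an additive function is therefore determined by its values on these sheaves $\Oc_Z$. In particular, taking the cycle of a sheaf commutes with external products, extension of scalars and restriction to open subvarieties.

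\begin{lemma}
\label{lemm:cycle}
Let $\lambda$ be an additive function of sheaves of dimension $\leq d$ which vanishes on those of dimension $<d$. Then $\lambda(\Fc)$ depends only on the cycle $[\Fc]_d$.
\end{lemma}
\begin{proof}
The additive functions $\lambda$ and $\Fc \mapsto \sum_{\dim Z=d} \ell_Z(\Fc)\lambda(\Oc_Z)$ agree on the structure sheaves of integral closed subvarieties.
\end{proof}

\section{A first Chern class for coherent sheaves}
\label{sect:chern}

\begin{proposition}
\label{prop:gamma}
Let $X$ be a variety. There is a unique additive function $\gamma_d$ from the sheaves of dimension $\leq d$ on $X$ to $\Ch_{d-1}(X)$ such that $\gamma_d(\Fc)=[\Fc]_{d-1}$ when $\dim \Fc<d$, and $\gamma_d(\Oc_Z)=0$ when $Z$ is integral of dimension $d$. For every line bundle $\Lc$ on $X$, we have
\begin{equation}
\label{eq:twist}
\gamma_d(\Fc \otimes \Lc)=\gamma_d(\Fc)+c_1(\Lc) \cap [\Fc]_d.
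\end{equation}
\end{proposition}
\begin{proof}
Uniqueness is clear. Call a sheaf \emph{elementary} if it has dimension $<d$, or is isomorphic to a non-zero ideal $\Ic \subset \Oc_Z$ with $Z$ integral of dimension $d$. In the first case $\gamma_d$ is prescribed, and in the second we give it the value $[\Oc_Z/\Ic]_{d-1}$. This is well defined. Indeed an ideal isomorphic to $\Ic$ has the form $\Jc=f\Ic$ with $f \in F(Z)^\times$. Writing locally $f=a/b$ and comparing the colengths of $b\Jc=a\Ic$ at the points of codimension one, we get
\[
[\Oc_Z/\Jc]_{d-1}-[\Oc_Z/\Ic]_{d-1}=\divi f.
\]

In any finite filtration of an elementary sheaf the quotients are elementary: in the case of an ideal, the smallest non-zero term is again an ideal, and the other quotients have dimension $<d$. By additivity of lengths, the values of $\gamma_d$ on these quotients add up to its value on the sheaf.

Now filter an arbitrary $\Fc$ with elementary quotients, and let $\gamma_d(\Fc)$ be the sum of their values. We have just seen that refining the filtration does not change this sum. By Schreier's theorem, any two finite filtrations have refinements with the same quotients, up to order and isomorphism. So $\gamma_d(\Fc)$ is well defined, and concatenating filtrations shows that it is additive.

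It suffices to check \eqref{eq:twist} for $\Fc=\Oc_Z$ with $Z$ integral, and only the case $\dim Z=d$ needs an argument. Take a non-zero rational section $s$ of $\Lc|_Z$ and a non-zero ideal $\Ic\subset \Oc_Z$ such that $s\Ic \subset \Lc|_Z$. Then $\gamma_d(\Lc|_Z)=[\Lc|_Z/s\Ic]_{d-1}-[\Oc_Z/\Ic]_{d-1}$, which is the divisor of $s$ by the computation above.
\end{proof}

By uniqueness, $\gamma_d$ commutes with push-forward along closed embeddings.

\section{A parity property of Ext sheaves}
An \emph{ambient space} for a variety $X$ is an open subvariety $M$ of a product of projective spaces, together with a closed embedding $X \hookrightarrow M$. Every quasi-projective variety has one. In this section we fix such $X$ and $M$, and write $\omega_M$ for the determinant of the cotangent bundle. For a sheaf $\Fc$ on $X$, set
\[
\Fc^\dagger=\bigoplus_i \Ext^i_{\Oc_M}(\Fc,\omega_M).
\]
The sum is finite because $M$ is smooth. It is killed by the annihilator of $\Fc$, hence is a sheaf on $X$ of dimension at most $\dim \Fc$. If $Z \subset X$ is an integral closed subvariety, then $Z \hookrightarrow M$ is a regular embedding near the generic point of $Z$, so by \eqref{eq:koszul}
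\begin{equation}
\label{eq:rank}
\Oc_Z^\dagger \text{ is a sheaf of rank one on } Z.
\end{equation}
We define a homomorphism $S_M$ from the group of $d$-cycles on $X$ to $\Ch_{d-1}(X)$ by
\[
S_M[Z]=\gamma_d(\Oc_Z^\dagger).
\]
It commutes with push-forward along inclusions between closed subvarieties of $M$.

\begin{lemma}
\label{lemm:key}
For every sheaf $\Fc$ of dimension $\leq d$ on $X$, we have
\[
S_M[\Fc]_d=\gamma_d(\Fc)+\gamma_d(\Fc^\dagger).
\]
\end{lemma}
\begin{proof}
The right-hand side is additive by the long exact sequence of Ext sheaves, signs being irrelevant modulo two. So we may assume that $\Fc=\Oc_Z$ with $Z$ integral. If $\dim Z=d$, the formula is the definition. If $\dim Z=d-1$, it reads $0=[Z]+[Z]$ by \eqref{eq:rank}. In smaller dimension all terms vanish.
\end{proof}

\begin{proposition}
\label{prop:rat}
The map $S_M$ induces a homomorphism $\Ch_d(X) \to \Ch_{d-1}(X)$.
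\end{proposition}
\begin{proof}
Let $W \subset X$ be an integral closed subvariety of dimension $d+1$, and $f \in F(W)^\times$. As $M$ is quasi-projective, we can write $f=a/b$, where $a,b$ are sections of a line bundle $\Lc$ on $M$ which do not vanish identically on $W$. For $s \in \{a,b\}$ and a sheaf $\Gc$ on $W$, the kernel and cokernel of the multiplication $s \colon \Gc \otimes \Lc^{-1} \to \Gc$ have dimension $\leq d$. Set
\[
\delta_s(\Gc)=\gamma_d(\ker s)+\gamma_d(\coker s).
\]
This function is additive by the snake lemma. When $\dim \Gc \leq d$, its value is $\gamma_d(\Gc \otimes \Lc^{-1})+\gamma_d(\Gc)$, which is independent of $s$. By Lemma~\ref{lemm:cycle}, the value of $\delta=\delta_a+\delta_b$ on a sheaf therefore depends only on its rank.

Let $D_s \subset W$ be the zero scheme of $s$. The exact sequence
\[
0 \to \Oc_W \otimes \Lc^{-1} \xrightarrow{s} \Oc_W \to \Oc_{D_s} \to 0
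\]
gives $\gamma_d(\Oc_{D_s})=\delta_s(\Oc_W)$. Its long exact sequence of Ext sheaves presents $\Oc_{D_s}^\dagger$ as an extension of the kernel of $s \colon \Oc_W^\dagger \to \Oc_W^\dagger \otimes \Lc$ by the cokernel, so that $\gamma_d(\Oc_{D_s}^\dagger)=\delta_s(\Oc_W^\dagger \otimes \Lc)$. By Lemma~\ref{lemm:key},
\[
S_M(\divi f)=S_M[D_a]+S_M[D_b]=\delta(\Oc_W)+\delta(\Oc_W^\dagger \otimes \Lc).
\]
Both sheaves on the right have rank one, hence the sum is zero.
\end{proof}

\begin{proposition}
\label{prop:properties}
The operation $S_M$ has the following properties.
\begin{enumerate}[(a)]
\item \label{wu} If $X \hookrightarrow M$ is a regular embedding with normal bundle $N$, then
\[
S_M[X]=\big(c_1(T_M|_X)-c_1(N)\big) \cap [X].
\]
In particular $S_M[X]=c_1(T_X)$ when $X$ is smooth.
\item \label{flat} Let $u \colon M_1 \to M$ be an open embedding, or the projection $M_L \to M$ for a field extension $L/F$. Then $S_{M_1} \circ u^*=u^* \circ S_M$ as maps $\Ch(X) \to \Ch(u^{-1}X)$.
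\item \label{product} Let $Y$ be a variety with ambient space $M'$. For $x \in \Ch(X)$ and $y \in \Ch(Y)$,
\[
S_{M \times M'}(x \times y)=S_M(x) \times y+x \times S_{M'}(y).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
\eqref{wu} We may assume that $X$ is connected, hence of pure dimension. By \eqref{eq:koszul}, $\Oc_X^\dagger$ is the line bundle $\det N \otimes \omega_M|_X$. Apply Lemma~\ref{lemm:key} and \eqref{eq:twist} to $\Fc=\Oc_X$.

\eqref{flat} Since $u$ is flat and $u^*\omega_M=\omega_{M_1}$, we have $(u^*\Fc)^\dagger \simeq u^*(\Fc^\dagger)$. The additive function $\lambda(\Fc)=\gamma_d(u^*\Fc)+u^*\gamma_d(\Fc)$ vanishes when $\dim \Fc<d$. For $Z$ integral of dimension $d$, Lemma~\ref{lemm:cycle}, \eqref{eq:rank} and Lemma~\ref{lemm:key} give
\[
0=\lambda(\Oc_Z)+\lambda(\Oc_Z^\dagger)=S_{M_1}(u^*[Z])+u^*S_M[Z].
\]

\eqref{product} The external product of locally free resolutions of $\Fc$ on $M$ and of $\Gc$ on $M'$ resolves $\Fc \boxtimes \Gc$, and $\omega_{M \times M'}=\omega_M \boxtimes \omega_{M'}$. Hence $(\Fc \boxtimes \Gc)^\dagger \simeq \Fc^\dagger \boxtimes \Gc^\dagger$ by the K\"unneth formula for complexes over a field. For $\dim \Fc \leq d$ and $\dim \Gc \leq e$, set
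\[
\lambda(\Fc,\Gc)=\gamma_{d+e}(\Fc \boxtimes \Gc)+\gamma_d(\Fc) \times [\Gc]_e+[\Fc]_d \times \gamma_e(\Gc).
\]
This is additive in each variable, and vanishes when $\dim \Fc<d$ or $\dim \Gc<e$. For $Z \subset X$ and $T \subset Y$ integral of dimensions $d$ and $e$, we obtain as before
\begin{align*}
0&=\lambda(\Oc_Z,\Oc_T)+\lambda(\Oc_Z^\dagger,\Oc_T^\dagger)\\
&=S_{M \times M'}([Z] \times [T])+S_M[Z] \times [T]+[Z] \times S_{M'}[T].\qedhere
\end{align*}
\end{proof}

\section{The homological Steenrod square}

\begin{proposition}
\label{prop:push}
Let $X$ and $Y$ be varieties with ambient spaces $M$ and $M'$, and $f \colon X \to Y$ a proper morphism. Then $f_* \circ S_M=S_{M'} \circ f_*$.
\end{proposition}
\begin{proof}
First let $f$ be the projection $P \times Y \to Y$, with $P$ a product of projective spaces and $M=P \times M'$. By induction we may assume that $P=\PP^n$. By Proposition~\ref{prop:properties}, \eqref{wu} and \eqref{product},
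\[
S_M([\PP^j] \times y)=(j+1)\cdot[\PP^{j-1}] \times y+[\PP^j] \times S_{M'}(y).
\]
The first term is killed by $f_*$, because its coefficient is even when $j=1$. The second is mapped to $S_{M'} \circ f_*([\PP^j] \times y)$, as required.

In general, let $M$ and $M'$ be open in the products of projective spaces $P$ and $P'$. The graph of $f$ embeds $X$ as a closed subvariety of $X \times P' \subset M \times P'$, and also of $P \times Y \subset P \times M'$ since $f$ is proper. By Proposition~\ref{prop:properties}, \eqref{flat}, these two ambient spaces give the same operation $S=S_{M \times M'}$ on $\Ch(X)$. The first case, applied to the projections $X \times P' \to X$ and $P \times Y \to Y$, yields respectively $S=S_M$ and $f_* \circ S=S_{M'} \circ f_*$.
\end{proof}

Taking $f=\id$, we see that $S_M$ does not depend on the ambient space. We denote it by $S$.

\begin{theorem}
\label{th:main}
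There are homomorphisms $\Sq \colon \Ch_\bullet(X) \to \Ch_{\bullet-1}(X)$, for all varieties $X$ over all fields, which commute with proper push-forwards, extension of scalars and restriction to open subvarieties. They satisfy
\[
\Sq(x \times y)=\Sq(x) \times y+x \times \Sq(y),
\]
and $\Sq[X]=c_1(T_X)$ when $X$ is smooth. On quasi-projective varieties $\Sq=S$.
\end{theorem}
\begin{proof}
For each integral closed subvariety $Z \subset X$, choose by Chow's Lemma (\cite[5.6.1]{EGA}) a proper birational morphism $Z' \to Z$ with $Z'$ integral and quasi-projective. Let $p \colon Z' \to X$ be the composite, and define $\Sq$ on cycles by $\Sq[Z]=p_*S[Z']$. We claim that for every proper morphism $q \colon V \to X$ with $V$ quasi-projective, and every cycle $v$ on $V$,
\begin{equation}
\label{eq:chow}
\Sq(q_*v)=q_*S(v).
\end{equation}
We may assume that $V$ is integral and $v=[V]$. Let $Z=q(V)$, and let $V' \subset V \times_Z Z'$ be the closure of the graph of the rational map $V \dashrightarrow Z'$. It is quasi-projective, the projections $r \colon V' \to V$ and $q' \colon V' \to Z'$ are proper, and $r$ is birational. We have $q_*[V]=m[Z]$ and $q'_*[V']=m[Z']$ for the same integer $m \geq 0$. By Proposition~\ref{prop:push},
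\[
q_*S[V]=q_*r_*S[V']=p_*q'_*S[V']=m\cdot p_*S[Z']=\Sq(q_*[V]),
\]
which proves the claim.

The divisor of a rational function on $Z$ is the push-forward of its divisor on $Z'$ (\cite[Proposition~1.4]{Ful}), so \eqref{eq:chow} shows that $\Sq$ is defined on $\Ch(X)$. Taking $q=\id$ gives $\Sq=S$ for $X$ quasi-projective. The classes $q_*v$ generate $\Ch(X)$, and push-forwards are compatible with composition, extension of scalars, open restriction and external products. Hence the four corresponding properties of $\Sq$ follow from \eqref{eq:chow} and Proposition~\ref{prop:properties}.

Finally let $X$ be smooth; we may assume that it is connected, of dimension $d$. By the valuative criterion, the proper birational morphism $X' \to X$ chosen above is an isomorphism over an open subvariety $U$ whose complement has codimension at least two. Then $U$ is quasi-projective and $\Ch_{d-1}(X) \to \Ch_{d-1}(U)$ is injective, so that $\Sq[X]=c_1(T_X)$ by Proposition~\ref{prop:properties}, \eqref{wu}.
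\end{proof}

\begin{remark}
The composite of $\Sq$ with $\Ch \to \widetilde{\Ch}$ coincides with the operation of \cite{Hau-first}. Indeed both commute with proper push-forwards, so it suffices to compare them on $[X]$ for $X$ normal, connected and quasi-projective. Removing the singular locus does not affect the Chow group in codimension one, and on the regular locus both are given by Proposition~\ref{prop:properties}, \eqref{wu} (see the proofs of \cite[Lemmas~4.1 and~4.2]{Hau-first}). This comparison is not used elsewhere.
\end{remark}

\section{Parity of the first Witt index}
The idea of applying Steenrod operations to cycles on the square of a quadric is that of \cite{Kar03} and \cite{Hau-first}. The lemma below is a numerical form of Rost's decomposition of an isotropic quadric, and the cycles $\Gamma$ and $\pi$ used afterwards are familiar from the work of Vishik and of Karpenko and Merkurjev (see \cite{EKM}).

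We use two facts on quadratic forms, valid in every characteristic. A non-degenerate form is the orthogonal sum of a hyperbolic form and an anisotropic one (\cite[Theorem~8.5]{EKM}). Every closed point of an anisotropic quadric has even degree (Springer's theorem, \cite[Corollary~18.5]{EKM}).

For classes $\alpha,\alpha'$ on a smooth projective variety, we write $\alpha \equiv \alpha'$ if $\deg(\alpha\cdot \xi)=\deg(\alpha'\cdot \xi)$ in $\Z/2$ for all classes $\xi$. The hyperplane class of a quadric is denoted by $h$.

\begin{lemma}
\label{lemm:rost}
Let $Q$ be a smooth projective quadric over a field $E$, with equation $x_1y_1+\dots+x_iy_i+\psi(z)=0$, where $i \geq 1$ and $\psi$ is anisotropic. Let $l_j$ be the class of a $j$-dimensional linear subspace of $\Lambda=\{y=z=0\} \simeq \PP^{i-1}$. Then, modulo $\equiv$, the group $\Ch(Q \times Q)$ is generated by the external products of two of the classes $h^j,l_j$ with $0 \leq j<i$.
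\end{lemma}
\begin{proof}
Let $R$ be the smooth, possibly empty, quadric of $\psi$. Call a class on an $E$-variety $B$ \emph{negligible} if it is a push-forward from $B \times R$. The external product of a negligible class with any class is negligible. On $Q \times Q$ negligible classes are $\equiv 0$, by the projection formula and Springer's theorem.

It is thus enough to prove that $\Ch(B \times Q)$ is generated by negligible classes and the classes $b \times h^j$, $b \times l_j$, and to apply this with $B=Q$ and $B=\Spec E$. Let $Q'=Q \cap \{y=0\}$. The morphism $y \colon Q-Q' \to \PP^{i-1}$ is a bundle of affine spaces, since where $y_j=1$ the equation can be solved for $x_j$. So the classes $b \times h^j$ restrict to generators of $\Ch(B \times (Q-Q'))$. By the localization sequence, it remains to consider an integral closed subvariety $T \subset B \times Q'$. If $T \subset B \times \Lambda$, then $[T]$ is a sum of classes $b \times l_j$. Otherwise $z$ defines a rational map $T \dashrightarrow R$, and the closure of its graph shows that $[T]$ is negligible.
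\end{proof}

\begin{theorem}
\label{th:i1}
Over any field $F$, the first Witt index $\iu$ of an anisotropic non-degenerate quadratic form $\varphi$ either equals $1$ or has the same parity as $\dim \varphi$.
\end{theorem}
\begin{proof}
Write $i=\iu$ and assume that $i \geq 2$. Let $X$ be the quadric of $\varphi$, of dimension $D \geq 2i-2$, and let $p_1,p_2 \colon X \times X \to X$ be the projections. With $E=F(X)$, the quadric $Q=X_E$ is as in Lemma~\ref{lemm:rost}.

Let $Y \subset X$ be the section by a linear subspace of codimension $i-1$. Since $\Lambda$ meets $Y_E$ in a rational point, there is a rational map $X \dashrightarrow Y$. Let $\Gamma \subset X \times X$ be the closure of its graph, and $\beta=[\Gamma] \cdot (h^{i-2} \times 1)$. Then $p_{1*}\beta=h^{i-2}$, while $p_{2*}\beta=0$ because it is supported on $Y$ and has dimension $\dim Y+1$. Now $h^{i-2}$ is the class of a quadric hypersurface in a projective space of dimension $\dim \varphi-i+1$. By Theorem~\ref{th:main} and Proposition~\ref{prop:properties}, \eqref{wu}, the class $\alpha=\Sq(\beta)$ satisfies
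\begin{equation}
\label{eq:alpha}
p_{1*}\alpha=(\dim \varphi-i)\cdot h^{i-1}, \qquad p_{2*}\alpha=0.
\end{equation}

View $X_E$ as the generic fiber of $p_2$, and let $\pi \in \Ch_{D+i-1}(X \times X)$ be the class of the closure of $\Lambda$. Among the generators of Lemma~\ref{lemm:rost} which involve some $l_j$, only $l_{i-1} \times 1$ and $1 \times l_{i-1}$ have dimension $D+i-1$. Therefore
\begin{equation}
\label{eq:pi}
\pi_E \equiv a\cdot(l_{i-1} \times 1)+b\cdot(1 \times l_{i-1})+\rho_E,
\end{equation}
where $a,b \in \Z/2$ and $\rho \in \Ch(X \times X)$ is a sum of classes $h^j \times h^k$.

Multiply \eqref{eq:pi} by $h^{i-1} \times l_0$ and take degrees. The left-hand side gives $1$, since $p_{2*}(\pi \cdot (h^{i-1} \times 1))=[X]$, as one sees on the generic fiber. The last two terms give $0$, since every power of $h$ has even degree. Hence $a=1$.

Now multiply \eqref{eq:pi} by $\alpha_E$. The degrees of $\pi\cdot \alpha$ and $\rho\cdot \alpha$ are even by Springer's theorem, these classes being defined over $F$. In view of \eqref{eq:alpha} we obtain, in $\Z/2$,
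\[
0=\deg\big(l_{i-1} \cdot (p_{1*}\alpha)_E\big)+b\cdot \deg\big(l_{i-1} \cdot (p_{2*}\alpha)_E\big)=\dim \varphi-i.\qedhere
\]
\end{proof}

\end{document}
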